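\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\Ob}{\overline\Omega}
\newcommand{\Jt}{\mathcal{J}_t}
\newcommand{\dist}{\operatorname{dist}}

\title{Sharp Thresholds for Nonlocal Diffusion Systems with Arbitrary Kernels on Asymptotically Unbounded Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study cooperative nonlocal diffusion systems on a habitat $\rho(t)\Omega$ with $\rho(t)\to\infty$. Lin, Ye and Zhao proved that a limiting ordinary differential system decides between extinction and persistence if $\Omega$ is convex and the kernel has compact support and zero mean. We show that, on any bounded domain, this criterion is valid exactly for the kernels whose Laplace transform is at least one everywhere. For the other kernels the outcome depends on the growth law and on the location, and we determine it by a variational formula. The formula applies to every kernel on convex domains, and to kernels with all exponential moments on Lipschitz domains, provided that $\dot\rho$ is bounded below. Examples show that neither restriction can be omitted. On an interval we compute the critical speed of expansion. At the critical drift, we show that the dividing growth law is $t^{1/3}$.
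\end{abstract}

\section{Introduction}

A population that disperses in a preferred direction may be washed out of a habitat of any size, as is well known for streams \cite{LPL}. If the habitat is a growing tissue or an expanding range, the drift competes with the growth of the medium. It is then natural to ask how fast the habitat must grow in order to retain the population, and which part of it stays occupied.

Reaction-diffusion models on growing domains were formulated in \cite{CGM}, and their threshold dynamics were studied by Lam, Zhao and Zhu \cite{LZZ}. Lin, Ye and Zhao \cite{LYZ} derived the corresponding nonlocal model on $\Omega_t=\rho(t)\Omega$. On the reference domain it reads
\begin{equation}\label{model}
\frac{\partial u}{\partial t}=D(\Jt u-u)-n\frac{\dot\rho(t)}{\rho(t)}u+f(u),\qquad t>0,\ y\in\Ob,
\end{equation}
where $u=(u_1,\dots,u_m)^T$, $D=\operatorname{diag}\{d_1,\dots,d_m\}$ with $d_i>0$, and
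\[
\Jt\varphi(y)=\int_\Omega\rho^n(t)J(\rho(t)(y-z))\varphi(z)\dd z .
\]
They treated asymptotically fixed and time-periodic domains for general kernels. We consider their third case, in which $\rho\to\infty$ and $\dot\rho/\rho\to k\ge0$. The limiting system is then
\begin{equation}\label{ode}
w'=f(w)-nkw .
\end{equation}
Let $A=\mathcal Df(0)-nk\,\mathrm{Id}$, let $s(A)$ be its spectral bound, and let $w_e$ be the positive equilibrium of \eqref{ode} when $s(A)>0$. By \emph{extinction} we mean that all solutions of \eqref{model} tend to $0$ uniformly on $\Ob$. By \emph{persistence} we mean that all nontrivial solutions tend to $w_e$ locally uniformly in $\Omega$. Theorem 5.9 of \cite{LYZ} states that
\begin{equation}\label{dich}
s(A)\le0\ \Longrightarrow\ \text{extinction},\qquad s(A)>0\ \Longrightarrow\ \text{persistence},
\end{equation}
under three additional hypotheses: $\Omega$ is convex, $J$ has compact support, and $\int xJ(x)\dd x=0$.

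On static domains, the effect of an asymmetric kernel is expressed through
\[
\hat J(p)=\int_{\R^n}J(x)e^{p\cdot x}\dd x\in(0,\infty],\qquad \theta=\inf_{p\in\R^n}\hat J(p).
\]
Du, Fang and Ni \cite{DFN} proved that the principal eigenvalue of the convolution with $J$ on a long interval tends to $\theta$. Guo, Li and Liu \cite{GLL} described biased spreading in the whole space. For local diffusion, Ye and Zhao \cite{YZ} recently showed that an asymptotically vanishing advection can change the outcome predicted by the limiting system. They gave one sufficient condition for persistence and one for extinction, and an intermediate range lies between the two. Our aim is to find the exact threshold for \eqref{model}, including the analogous intermediate range.

Two numbers govern the answer:
\[
\lambda_0=s\big(A-(1-\theta)D\big)\ \le\ \lambda_\infty=s(A).
\]
In Section 3 we prove, for every kernel, domain and growth law, that $\lambda_\infty\le0$ gives extinction and $\lambda_0>0$ gives persistence. Moreover, \eqref{dich} is valid in general if and only if $\theta=1$ (Corollary \ref{cor}). This class contains all kernels with zero mean, all even kernels, and all kernels with algebraic tails in every direction. When $\lambda_0<0<\lambda_\infty$, there are three main regimes.
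\begin{itemize}
\item \emph{Sublinear growth:} $\int_0^t|\dot\rho|=o(t)$. Extinction occurs (Theorem \ref{general}).
\item \emph{Superlinear growth:} $\rho(t)/t\to\infty$. Persistence occurs (Theorem \ref{general}).
\item \emph{Linear growth:} $\rho(t)/t\to c\in(0,\infty)$. The population may occupy only a part of the habitat (Theorem \ref{linear}). For $\Omega=(0,\ell)$ there is an explicit $c^*$ such that it dies out if $c\ell<c^*$. If $c\ell>c^*$, it persists except in an upstream zone of physical length $c^*t+o(t)$ (Theorem \ref{interval}).
\end{itemize}

Our main result, Theorem \ref{main}, does not require $\rho(t)/t$ to converge. Put
\begin{equation}\label{HG}
H(p)=s\big(A+(\hat J(p)-1)D\big),\qquad G(q)=\inf_{p\in\R^n}\{H(p)-p\cdot q\},
\end{equation}
with $H(p)=\infty$ if $\hat J(p)=\infty$, and define
\begin{equation}\label{Lambda}
\Lambda(t,y)=\sup_{\gamma}\ \inf_{0\le s<t}\ \frac1{t-s}\int_s^tG\big(\rho(\sigma)\dot\gamma(\sigma)\big)\dd\sigma ,
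\end{equation}
where $\gamma:[0,t]\to\Ob$ ranges over the Lipschitz paths with $\gamma(t)=y$. We prove that $u(t,y)$ tends to $w_e$ where $\Lambda$ stays above a positive constant, and to $0$ where it stays below a negative one. We assume for this that $\dot\rho$ is bounded below, and that either $\Omega$ is convex or $\Omega$ is Lipschitz and $\hat J$ is finite. In particular, all kernels on all growing convex habitats are covered. The statement is false if either assumption is omitted. When $\Lambda\to0$, both outcomes can occur. We study this borderline only for $\lambda_0=0$, where the dividing growth law is $t^{1/3}$ (Theorem \ref{critical}).

The proof of \eqref{dich} in \cite{LYZ} starts from a stationary subsolution, which cannot exist for large $t$ when $\lambda_0<0$. We instead carry compactly supported subsolutions along paths, and obtain the matching upper bound from sums of exponentials. Formulas of the type \eqref{Lambda} come from the theory of KPP fronts \cite{ES,Fr}, and related optimal paths appear for time-inhomogeneous branching random walks \cite{Ma}. The main difficulties here are that the paths are confined to $\Ob$, that $\rho$ need not have a scaling limit, and that $H$ may be infinite. They are handled by a regularization of paths (Lemma \ref{reg}).

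Throughout, $\Omega\subset\R^n$ is a bounded connected open set, and $\mathbb M=\{u\in\R^m:0\le u\le v\}$ for a given $v\gg0$. We keep the basic assumptions of \cite{LYZ}:
\begin{itemize}
\item[\textbf{(J)}] $J$ is continuous and nonnegative, $J(0)>0$, and $\int_{\R^n}J=1$.
\item[\textbf{(F)}] $f\in C^1(\R^m,\R^m)$, $f(0)=0$, and $\mathcal Df(u)$ is cooperative and irreducible on $\mathbb M$. For each $i$, the function $f_i(u)-n\dot\rho(t)v_i/\rho(t)$ has a negative upper bound on $\{t\ge0,\ u\in\mathbb M,\ u_i=v_i\}$. Finally, $f(\alpha u)\ge\alpha f(u)$ and $f(\alpha u)\ne\alpha f(u)$ for $0\ll u\in\mathbb M$ and $0<\alpha<1$.
\item[\textbf{(B)}] $\rho$ is positive and $C^1$, $\rho(0)=1$, $\rho(t)\to\infty$, and $\dot\rho(t)/\rho(t)\to k\ge0$.
\end{itemize}

Section 2 contains preliminaries, and Section 3 the results that need no further hypothesis. The variational threshold is established in Section 4 and applied to linear growth in Section 5. Section 6 treats the critical case, and Section 7 gives two counterexamples.

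\section{Preliminaries}

We write $|\cdot|$ for the Euclidean norm of $\R^n$ and for the maximum norm of $\R^m$. Let $\one=(1,\dots,1)^T$ and $\bar d=\max_id_i$. Positive parts are taken componentwise.

\subsection{Comparison principle and the limiting system}

Each initial value in $C(\Ob,\mathbb M)$ gives a unique global solution of \eqref{model} in $C(\Ob,\mathbb M)$. If the initial value is not zero, then $u(t,\cdot)\gg0$ on $\Ob$ for $t>0$. These facts are in \cite[Section 3.1]{LYZ}, and their proofs use no regularity of $\partial\Omega$. From now on $u$ denotes a nontrivial solution.

We use the comparison principle for sub- and supersolutions that are continuous, Lipschitz in $t$, and satisfy their inequalities for a.e.\ $t$. It holds for \eqref{model} in $\mathbb M$ and for linear cooperative systems, by Gronwall's inequality applied to $\max_{i,y}(\underline u_i-\overline u_i)^+$. To show that a positive part $U^+$ is a subsolution, it suffices to check the $i$-th inequality where $U_i>0$, since elsewhere the right-hand side is nonnegative. By (F), $f(w)\le\mathcal Df(0)w$ on $\mathbb M$, so $u$ is a subsolution of the linearization of \eqref{model} at $0$. For $\varphi\ge0$ defined on $\R^n$ we have
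\begin{equation}\label{conv}
\Jt\varphi(y)\le\int_{\R^n}J(x)\varphi\big(y-x/\rho(t)\big)\dd x,
\end{equation}
with equality if $\varphi$ vanishes outside $\Omega$. For $\varphi=e^{-p\cdot y}$, the right-hand side is $\hat J(p/\rho(t))\varphi$.

If $\lambda_\infty\le0$, all solutions of \eqref{ode} in $\mathbb M$ tend to $0$, and we put $w_e=0$. If $\lambda_\infty>0$, the equilibrium $w_e\gg0$ attracts $\mathbb M\setminus\{0\}$; see \cite[Theorem 2.3.4]{Zh} and \cite[Proposition 5.1]{LYZ}. On $[t-T,t]$, the function $u$ lies below the solution of $w'=f(w)-n(\dot\rho/\rho)w$ with $w(t-T)=v$. Letting $t\to\infty$ and then $T\to\infty$, we get
\begin{equation}\label{limsup}
\limsup_{t\to\infty}u(t,y)\le w_e\quad\text{uniformly on }\Ob .
\end{equation}

\subsection{The growth rate in a moving frame}

When $\hat J(p)<\infty$, let $\z(p)$ be the Perron vector of $A+(\hat J(p)-1)D$ whose smallest entry is $1$. For large $N$, let $\hat J_N(p)=\int_{|x|\le N}J(x)e^{p\cdot x}\dd x$. Writing $A=(a_{ij})$, let $A_N$ be the irreducible matrix with diagonal entries $a_{ii}-1/N$ and off-diagonal entries $(a_{ij}-1/N)^+$. Define $H_N$, $G_N$ and $\z_N$ by using $(\hat J_N,A_N)$ in place of $(\hat J,A)$. The truncation argument below is that of \cite[Lemma 2.1]{DFN}.

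\begin{lemma}\label{Glem}
The infimum $\theta$ is attained at a unique point $p_*$. The function $G$ is finite, concave and continuous, with $G(0)=H(p_*)=\lambda_0$ and $\sup G=H(0)=\lambda_\infty$. Each $H_N$ is $C^1$ and superlinear, and $G_N\uparrow G$ locally uniformly.
\end{lemma}

\begin{proof}
The function $\hat J$ is lower semicontinuous by Fatou's lemma, and strictly convex where finite. Since $J(0)>0$, both $\hat J$ and $\hat J_N$ grow at least exponentially in $|p|$. This gives $p_*$. The spectral bound of a cooperative matrix is nondecreasing in the entries, is at least each diagonal entry, and is a convex function of the diagonal \cite{Co}. Hence $H$ and $H_N$ are convex, lower semicontinuous and superlinear. The assertions on $G$ follow, with $\sup G=H(0)$ given by convex duality. The Perron eigenvalue is simple, so $H_N$ is $C^1$ and $\z_N$ is continuous.

We have $H_N\uparrow H$ pointwise. Fix $q$ and let $g=\lim G_N(q)\le G(q)$. The sets $\{p:H_N(p)-p\cdot q\le g\}$ are nonempty, compact and decreasing. A common point shows that $G(q)\le g$. The convergence is locally uniform by Dini's theorem.
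\end{proof}

\section{Arbitrary kernels on arbitrary domains}

\subsection{Recovery from a small density}

We first show that an exponentially small population reaches the equilibrium, provided that dispersal has too little time to carry it away.

\begin{lemma}\label{rec}
Let $\lambda_\infty>0$ and $r,\eps>0$. There are $\eta,T_1>0$ such that $|u(t,y)-w_e|\le\eps$ whenever $B(y,r)\subset\Omega$, $s\ge T_1$, $t-s\ge T_1$, $\int_s^t\rho^{-1}\le\eta$, and
\[
u(s,\cdot)\ge e^{-\lambda_\infty(t-s)/8}\one\quad\text{on }B(y,r).
\]
\end{lemma}

\begin{proof}
Let $\bar z\in\mathbb M$ be a Perron vector of $A$ so small that $\bar z\le\one$ and $f(a\bar z)-nka\bar z\ge\frac12\lambda_\infty a\bar z$ for $0\le a\le1$. By continuous dependence, there are $T_2>0$ and $\mu\in(0,\lambda_\infty/4)$ such that the solution of $W'=f(W)-(nk+\mu)W$, $W(0)=\bar z$, satisfies $W(T_2)\ge w_e-\frac\eps2\one$. Put $W(\sigma)=e^{\lambda_\infty\sigma/4}\bar z$ for $\sigma<0$. Then $W'\le f(W)-(nk+\mu)W$ a.e.\ on $\R$.

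Choose $N$ with $\bar d\int_{|x|>N}J\le\mu/2$, and $T_1\ge2T_2$ with $n\dot\rho/\rho\le nk+\mu/2$ on $[T_1,\infty)$. For $s\le\sigma\le t$ let
\[
\psi(\sigma,z)=1-\frac{|z-y|}{r}-\frac{\bar dN}{r}\int_s^\sigma\rho^{-1}.
\]
The function $\psi^+$ vanishes outside $\Omega$ and has Lipschitz constant $1/r$ in $z$. Where $\psi>0$, we therefore have
\[
d_i(\mathcal J_\sigma\psi^+-\psi)\ge-\frac\mu2\psi-\frac{\bar dN}{r\rho(\sigma)}=-\frac\mu2\psi+\partial_\sigma\psi .
\]
Since $f(\psi^+W)\ge\psi^+f(W)$, the function $\psi^+(\sigma,z)W(\sigma-t+T_2)$ is a subsolution of \eqref{model}. It lies below $u$ at $\sigma=s$, because $t-s\ge2T_2$. Hence $u(t,y)\ge(1-\bar dN\eta/r)W(T_2)\ge w_e-\eps\one$ for small $\eta$. The upper bound follows from \eqref{limsup} after increasing $T_1$.
\end{proof}

\subsection{Subsolutions along paths}

In this subsection $k=0$, so that $\rho(s+\sigma)/\rho(s)\to1$ as $s\to\infty$, locally uniformly in $\sigma$. The next construction is a multidimensional version of the difference of exponentials that is customary for KPP waves.

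\begin{lemma}\label{block}
Given $R,\eps,\beta>0$, there are $T,\delta,s_0>0$ with the following property. Let $s\ge s_0$, $0<a\le\delta$ and $B(y,(R+\beta)T/\rho(s))\subset\Omega$. If $u(s,\cdot)\ge a\one$ on $B(y,\beta T/\rho(s))$, then
\[
u\big(s+T,\,y+qT/\rho(s)\big)\ge ae^{(G(q)-4\eps)T}\one\quad\text{for all }|q|\le R .
\]
\end{lemma}

\begin{proof}
Choose $N$ with $G_N(q)\ge G(q)-\eps$ for $|q|\le R$. For such $q$, let $p$ minimize $H_N(p)-p\cdot q$. Then $\nabla H_N(p)=q$ and $|p|\le p_0$. Here and below the constants do not depend on $q$. Decreasing $\beta$ only strengthens the statement, so we assume $p_0\beta\le\eps$. Let $b=\beta/\sqrt n$, and let $\nu$ range over the $2n$ signed coordinate vectors. There is $\eta\in(0,1)$ with
\[
0\le H_N(p+\eta\nu)-H_N(p)-\eta\nu\cdot q\le\eta b/4 .
\]
Put $\eps_1=\min\{\eps,\eta b/8\}$, and take $C$ with $\z_N(p')\le C\one$ for $|p'|\le p_0+1$. Fix $T$ such that $2nC^2e^{-\eta bT/2}\le\frac12$ and $2C\le e^{\eps T}$. In the variables $\sigma=t-s\in[0,T]$ and $x=\rho(s)(z-y)$, define
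\begin{align*}
U(t,z)={}&\z_N(p)e^{(H_N(p)-\eps_1)\sigma-p\cdot x}\\
&-Ce^{-\eta bT}\sum_\nu\z_N(p+\eta\nu)e^{(H_N(p+\eta\nu)+\eps_1)\sigma-(p+\eta\nu)\cdot x}.
\end{align*}
For large $s$ we have $\bar d\,|\hat J_N(p'\rho(s)/\rho(t))-\hat J_N(p')|\le\eps_1$ whenever $|p'|\le p_0+1$. Then the first term of $U$ is a subsolution, and each term of the sum is a supersolution, of
\[
\partial_tV=D\Big(\int_{|\xi|\le N}J(\xi)V(t,z-\xi/\rho(t))\dd\xi-V\Big)+A_NV\quad\text{on }\R^n .
\]
Thus $U$ is a subsolution of this system. We can write
\[
U=e^{(H_N(p)-\eps_1)\sigma-p\cdot x}\Big[\z_N(p)-C\sum_\nu\z_N(p+\eta\nu)e^{-\eta\nu\cdot(x-q\sigma)-\eta bT+c_\nu\sigma}\Big]
\]
with $0\le c_\nu\le\eta b/2$. If $|x-q\sigma|\ge\beta T$, then $-\nu\cdot(x-q\sigma)\ge bT$ for some $\nu$, and so $U\le0$. Hence $U^+$ vanishes outside $\Omega$ and is bounded independently of $s,y,q$. At $\sigma=0$ it vanishes for $|x|\ge\beta T$ and is at most $Ce^{\eps T}\one$. At $\sigma=T$, $x=qT$, the bracket is at least $\frac12\one$, so that $U\ge\frac12e^{(G(q)-2\eps)T}\one$.

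Since $f(w)=\int_0^1\mathcal Df(\alpha w)w\dd\alpha$ and $\mathcal Df$ is cooperative, we have $f(w)-n(\dot\rho/\rho)w\ge A_Nw$ for small $w\ge0$ and large $t$. For small $\delta$ and large $s_0$, it follows that $aC^{-1}e^{-\eps T}U^+$ is a subsolution of \eqref{model} which lies below $u$ at time $s$. The comparison principle gives the result.
\end{proof}

\begin{proposition}\label{lower}
Let $k=0$, let $K\subset\Omega$ be compact, and let $R,\mu>0$. Suppose that $t_l\to\infty$ and that the Lipschitz paths $\gamma_l:[0,t_l]\to K$ satisfy
\[
|\rho\dot\gamma_l|\le R,\qquad\int_s^{t_l}G(\rho\dot\gamma_l)\ge\mu(t_l-s)\quad\text{for }0\le s\le t_l .
\]
Then $u(t_l,\gamma_l(t_l))\to w_e$.
\end{proposition}

\begin{proof}
Note that $\lambda_\infty\ge\mu>0$. Put $\eps=\mu/6$ and $r=\frac12\dist(K,\partial\Omega)$. Choose $\beta\in(0,\frac12]$ such that $|G(q)-G(q')|\le\eps$ for $|q|\le R$ and $|q-q'|\le2\beta$. Let $T,\delta,s_0$ be given by Lemma \ref{block} for $(R+1,\eps,\beta)$. We claim that, for each fixed $T'>0$ and all large $l$,
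\begin{equation}\label{claim}
u(t_l-T',\cdot)\ge\delta\one\quad\text{on }B(\gamma_l(t_l),r).
\end{equation}
Since $\delta$ does not depend on $T'$, the proposition then follows from Lemma \ref{rec} with $s=t_l-T'$ and $T'$ large.

Let $s_1\ge s_0$ be large, depending on $T'$ but not on $l$. For $|x|<r$, set
\[
\sigma_j=t_l-T'-jT,\qquad y_j=\gamma_l(t_l-jT)+x,\qquad 0\le j\le N,
\]
where $\sigma_N\in[s_1,s_1+T)$. For large $s_1$, the balls $B(y_j,(R+2)T/\rho(\sigma_j))$ lie in $\Omega$. Let $a_j$ be the largest $a\le\delta$ such that $u(\sigma_j,\cdot)\ge a\one$ on $B_j=B(y_j,\beta T/\rho(\sigma_j))$.

Let $q_j$ be the mean of $\rho\dot\gamma_l$ over $E_j=[t_l-jT,t_l-(j-1)T]$. For $z\in B_{j-1}$, the vector $q=\rho(\sigma_j)(z-y_j)/T$ satisfies
\[
|q-q_j|\le\beta\frac{\rho(\sigma_j)}{\rho(\sigma_{j-1})}+R\sup_{E_j}\Big|\frac{\rho(\sigma_j)}{\rho}-1\Big|\le2\beta,
\]
again for large $s_1$. Lemma \ref{block} and Jensen's inequality give
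\[
a_{j-1}\ge\min\{\delta,a_je^{g_j}\},\qquad g_j=\int_{E_j}G(\rho\dot\gamma_l)-5\eps T .
\]
By hypothesis, $g_1+\dots+g_j\ge\eps jT$ for every $j$. Iterating, we obtain $a_0\ge\min\{\delta,a_Ne^{\eps NT}\}$. Since $u\gg0$ on $[s_1,s_1+T]\times\Ob$, the number $a_N$ is bounded below independently of $l$ and $x$. As $N\to\infty$ with $l$, this proves \eqref{claim}.
\end{proof}

\subsection{Threshold dynamics}

Parts (2) and (4) of the next theorem are nonlocal counterparts of the sufficient conditions in \cite{YZ}.

\begin{theorem}\label{general}
Under {\rm(J)}, {\rm(F)} and {\rm(B)} alone, the following statements hold.
\begin{itemize}
\item[(1)] If $\lambda_\infty\le0$, then extinction occurs.
\item[(2)] If $\lambda_0>0$, then persistence occurs.
\item[(3)] If $\lambda_\infty>0$ and $\rho(t)/t\to\infty$, then persistence occurs.
\item[(4)] If $\lambda_0<0$ and $\int_0^t|\dot\rho|=o(t)$, then extinction occurs.
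\end{itemize}
\end{theorem}

\begin{proof}
Statement (1) is \eqref{limsup}.

For (3), note that $\partial_tu_i\ge-Cu_i$, so $u(s,\cdot)\ge c_0e^{-Cs}\one$ for $s\ge1$, with $c_0>0$. Take $s=\mu t$, where $\mu>0$ satisfies $C\mu<\lambda_\infty(1-\mu)/8$. Since $\int_{\mu t}^t\rho^{-1}\to0$, Lemma \ref{rec} applies for all large $t$.

If $k>0$, then (2) follows from (3). If $k=0$, it follows from Proposition \ref{lower} applied to constant paths, because $G(0)=\lambda_0$.

In case (4) we have $\rho(t)=o(t)$, and hence $k=0$. Let $C_1=\max_{\Ob}|p_*\cdot y|$. By \eqref{conv}, the function
\[
C\rho^{-n}(t)\,\z(p_*)\exp\Big(\lambda_0t-\rho(t)p_*\cdot y+C_1\int_0^t|\dot\rho|\Big)
\]
is a supersolution of the linearized system. Taking $C$ large gives $\max_{\Ob}|u(t,\cdot)|\le e^{\lambda_0t+o(t)}$.
\end{proof}

\begin{corollary}\label{cor}
Fix $\Omega$ and $J$. The dichotomy \eqref{dich} holds for all $m,D,f,\rho$ satisfying {\rm(F)} and {\rm(B)} if and only if $\theta=1$.
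\end{corollary}

\begin{proof}
If $\theta=1$, then $\lambda_0=\lambda_\infty$, and (1) and (2) apply. If $\theta<1$, take
\begin{equation}\label{logistic}
m=d_1=1,\qquad f(u)=u(a-u),\qquad 0<a<1-\theta,
\end{equation}
with $v$ large, and $\rho=\sqrt{1+t}$. Then $\lambda_0<0<\lambda_\infty=a$, and (4) gives extinction.
\end{proof}

\begin{remark}
We have $\theta=1$ if $J$ has zero mean (by Jensen's inequality), if $J$ is even (since $\cosh\ge1$), or if $\hat J(p)=\infty$ for all $p\ne0$. If $\hat J$ is finite near $0$, then $\theta=1$ exactly when $J$ has zero mean.
\end{remark}

\section{A variational threshold}

Theorem \ref{general} settles the case $k>0$. In this section and the next, we assume that $k=0$ and that
\begin{itemize}
\item[\textbf{(C)}] $\inf_{t\ge0}\dot\rho(t)>-\infty$;
\item[\textbf{(D)}] either $\Omega$ is convex, or $\partial\Omega$ is Lipschitz and $\hat J$ is finite on $\R^n$.
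\end{itemize}
Let $I=\lambda_\infty-G$. This function is convex and continuous, and $\inf I=0$. The letter $P$ denotes a finite subset of $\{\hat J<\infty\}$ that contains $0$, and we set
\[
I_P(q)=\max_{p\in P}\{p\cdot q-H(p)+H(0)\}.
\]
Then $0\le I_P\le I$. By compactness, $I-I_P$ is as small as we wish on any given ball if $P$ is large enough.

A Lipschitz path on $[0,t]$ in the convex hull of $\Ob$ is called \emph{$h$-admissible} if its endpoints lie in $\Ob$, and if it meets $\Ob$ during each closed interval over which $\int\rho^{-1}\ge h$.

\subsection{An upper estimate}

\begin{lemma}\label{upper}
Let $\lambda_\infty>0$, and let $P$ and $\eps,h,\delta>0$ be given. There is $C$ such that, whenever $|u(t,y)|\ge\delta$, some $h$-admissible path $\gamma$ with $\gamma(t)=y$ satisfies
\[
\int_s^tI_P(\rho\dot\gamma)\le\big((1+\eps)(\lambda_\infty+\eps)+\eps\big)(t-s)+C\quad\text{for }0\le s\le t .
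\]
\end{lemma}

\begin{proof}
Choose $T>0$ with $\sum_{p\in P}|\z(p)|\le e^{\eps T/2}$. For $s\ge0$ and $y\in\Ob$, put $\rho_s=\min_{[s,s+T]}\rho$ and
\[
S=\max_{z\in\Ob}\ |u(s,z)|\exp\Big(T\lambda_\infty-TI_P\big(\rho_s(y-z)/T\big)\Big).
\]
By the definition of $I_P$, the function
\[
\overline u(s+\sigma,z)=S\sum_{p\in P}\z(p)\exp\big((\sigma-T)H(p)+\eps\sigma/2+\rho_sp\cdot(y-z)\big)
\]
lies above $u$ at $\sigma=0$. For $\sigma\in[0,T]$, let $\alpha=\rho_s/\rho(s+\sigma)\le1$. Convexity gives $\hat J(\alpha p)\le\hat J(p)+1-\alpha$. Moreover $\bar d(1-\alpha)+n|\dot\rho|/\rho\le\eps/2$ if $s\ge s_0$ and $s_0$ is large. Then $\overline u$ is a supersolution of the linearized system, and
\begin{equation}\label{step}
|u(s+T,y)|\le e^{\eps T}S .
\end{equation}

Apply \eqref{step} successively at the times $s_j=t-jT\ge s_0$, $j\ge1$, starting from $y_0=y$ and choosing a maximizer $y_j\in\Ob$ at each step. With $q_j=\rho_{s_j}(y_{j-1}-y_j)/T$, we obtain for every such $j$
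\begin{equation}\label{sums}
T\sum_{i=1}^jI_P(q_i)\le(\lambda_\infty+\eps)jT+\ln(|v|/\delta).
\end{equation}
Let $\gamma$ interpolate the points $(t-jT,y_j)$ linearly, and let it be constant on the remaining initial interval, whose length is at most $s_0+T$. For large $s_0$ we have $T/\rho\le h$ on $[s_0,\infty)$, so $\gamma$ is $h$-admissible.

On the $j$-th interval, $\rho\dot\gamma=\beta q_j$, where $\beta=\rho/\rho_{s_j}\ge1$ is uniformly close to $1$ for large $s_0$. Hence
\[
I_P(\rho\dot\gamma)\le\beta I_P(q_j)+(\beta-1)\max_{p\in P}|H(p)-H(0)|\le(1+\eps)I_P(q_j)+\eps .
\]
Together with \eqref{sums}, this gives the estimate for $s=t-jT$. Since $I_P\ge0$, it holds for all $s$ after increasing $C$.
\end{proof}

\subsection{Regularization of paths}

The path of Lemma \ref{upper} may leave $\Ob$ and may be arbitrarily fast, whereas Proposition \ref{lower} needs interior paths of bounded speed. The next lemma connects the two classes.

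\begin{lemma}\label{reg}
Let $K\subset\Omega$ be compact and nonempty, and let $\eps>0$. There are a set $P$, numbers $h,R>0$ and a compact set $K'\subset\Omega$ such that the following holds for each $C\ge0$ and all $t\ge t_0(C)$. If $\kappa\ge0$ and an $h$-admissible path $\gamma$ satisfies
\[
\int_s^tI_P(\rho\dot\gamma)\le\kappa(t-s)+C\quad\text{for }0\le s\le t,
\]
then there is a Lipschitz path $\tilde\gamma:[0,t]\to K'$ with $|\rho\dot{\tilde\gamma}|\le R$ and
\[
\int_s^tI(\rho\dot{\tilde\gamma})\le\big((1+\eps)^2(\kappa+\eps)+3\eps\big)(t-s)\quad\text{for }0\le s\le t .
\]
Moreover, $\tilde\gamma(t)=\gamma(t)$ if $\gamma(t)\in K$.
\end{lemma}

\begin{proof}
Put $y=\gamma(t)$. We parametrize paths by the backward time $\tau=\int_s^t\rho^{-1}\in[0,\tau_t]$, and write $\varrho(\tau)=\rho(s)$. Then the path starts at $y$, $\rho\dot\gamma=-\gamma'$, and $t-s=\int_0^\tau\varrho$. Since $(\ln\varrho)'=-\dot\rho$, condition (C) gives $\Gamma\ge0$ with
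\begin{equation}\label{weight}
\varrho(\tau')\le e^{\Gamma(\tau'-\tau)}\varrho(\tau)\quad\text{for }\tau\le\tau'.
\end{equation}
Extend $\gamma$ as a constant beyond $\tau_t$, and put $F=I_P(-\gamma')$. The path meets $\Ob$ in each closed $\tau$-interval of length $h$, and $\int_0^T\varrho F\le\kappa\int_0^T\varrho+C$ for $T\le\tau_t$.

\emph{Step 1: removal of fast excursions.} We construct a path $\gamma_1$ in the convex hull of $\Ob$, starting at $y$, such that $F_1=I_P(-\gamma_1')$ satisfies
\begin{equation}\label{F1}
\int_0^T\varrho F_1\le(1+\eps)\int_0^T\varrho F\quad\text{for }T\le\tau_t .
\end{equation}
If $\Omega$ is convex, we take $\gamma_1=\gamma$.

Otherwise $\Omega$ is a Lipschitz domain and has finite geodesic diameter. So there is $C_0$ such that any point of the convex hull can be joined to any point of $\Ob$ by a curve of length at most $C_0$, which goes straight to a nearest point of $\Ob$ and then stays in $\Ob$. Let $C_1=\max_{|q|\le C_0}I(q)$, $L=1+2C_1e^{3\Gamma}/\eps$ and $h\le1$.

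Starting with $a_0=0$, let $\sigma_j\le\infty$ be the first $\sigma>a_j$ at which $\int_{\max\{a_j,\sigma-1\}}^\sigma F=L$. If $\sigma_j<\infty$, choose $a_{j+1}\in[\sigma_j+1,\sigma_j+2]$ with $\gamma(a_{j+1})\in\Ob$. Let $\gamma_1=\gamma$ on $[a_j,\sigma_j]$. On $[\sigma_j,a_{j+1}]$, let $\gamma_1$ follow a curve of the above kind from $\gamma(\sigma_j)$ to $\gamma(a_{j+1})$ at constant speed. By \eqref{weight}, the integral of $\varrho F_1$ over $[\sigma_j,a_{j+1}]\cap[0,\tau_t]$ is at most $2C_1e^{3\Gamma}L^{-1}\int_{a_j}^{\sigma_j}\varrho F$. This proves \eqref{F1}.

In this nonconvex case, $\gamma_1$ has a uniform modulus of continuity. Given $\omega>0$, let $N=2L/\omega$, and let $P(\omega)$ consist of the signed coordinate vectors multiplied by $\sqrt nN$. If $P\supset P(\omega)$, then $I_P(q)\ge N|q|-C_N$. An interval of length $\ell<1$ meets at most one of the intervals $[a_j,\sigma_j]$, so $\gamma_1$ travels at most $(L+C_N\ell)/N+C_0\ell$ during it. Hence there is $\ell(\omega)\in(0,1)$, independent of $t$, $\gamma$ and $P\supset P(\omega)$, such that
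\begin{equation}\label{modulus}
|\gamma_1(\tau)-\gamma_1(\tau')|\le\omega\quad\text{if }|\tau-\tau'|\le\ell(\omega).
\end{equation}
If also $h\le\ell(\omega)$, then $\dist(\gamma_1,\Ob)\le\omega$. Indeed, this holds on $[a_j,\sigma_j]$ by admissibility, and on $[\sigma_j,a_{j+1}]$ the distance does not exceed its initial value.

\emph{Step 2: smoothing and moving inwards.} Fix $b\in\R^n$ with $I(b)\le\eps$. For $\tau<0$, set $\gamma_1(\tau)=y-b\tau$ and $F_1(\tau)=0$. Define
\[
\bar\gamma(\tau)=\frac1\eta\int_{\tau-2\eta}^{\tau-\eta}\gamma_1-\frac32\eta b,\qquad\tilde\gamma=(1-\alpha)\bar\gamma+\alpha\zeta .
\]
Then $\bar\gamma(0)=y$ and $|\bar\gamma'|\le R_1:=|b|+\operatorname{diam}\Omega/\eta$. The curve $\zeta$ will satisfy $|\zeta'|\le R_0$ for a constant $R_0$ independent of $\alpha$ and $\eta$, and $\zeta(0)=y$ if $y\in K$. We choose $\alpha\in(0,1)$ with $\alpha\max_{|q|\le R_0}I(q)\le\eps$, and then $\eta>0$ with $e^{2\Gamma\eta}\le1+\eps$, subject to the further restrictions below.

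If $\Omega$ is convex, let $\zeta$ be a constant in $K$, equal to $y$ if $y\in K$. Put $4r_0=\dist(K,\partial\Omega)$ and require $4|b|\eta\le\alpha r_0$. Then $\dist(\bar\gamma,\Ob)\le\alpha r_0$, and convexity gives $B(\tilde\gamma,\alpha r_0)\subset\Omega$.

In the other case, there are $r_0,\alpha_0>0$ and a Lipschitz map $\Theta:\R^n\to\R^n$, equal to the identity on $K$, such that
\begin{equation}\label{cone}
B\big((1-\alpha)x+\alpha\Theta(x),4\alpha r_0\big)\subset\Omega\quad\text{for }x\in\Ob,\ 0<\alpha\le\alpha_0 .
\end{equation}
To see this, take $\Theta(x)=x+\sum_j\chi_j(x)\nu_j$. Here $(\chi_j)$ is a smooth partition of unity on $\Ob$, subordinate to an interior patch and to finitely many boundary charts that avoid $K$. The vector $\nu_j$ is the inward axis of the $j$-th chart, and is $0$ for the interior patch. For small $\alpha$ and $|\xi|$, each of the successive steps $\alpha\chi_j(x)(\nu_j+\xi)$ with $\chi_j(x)>0$ ends in $\Omega$. This gives \eqref{cone}.

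Let $\omega_1=r_0/\max\{1,\operatorname{Lip}\Theta\}$, and let $\zeta$ be the polygonal interpolation of $\Theta\circ\gamma_1$ with mesh $\ell(\omega_1)$. If $P\supset P(\omega_1)$, then \eqref{modulus} gives $|\zeta-\Theta\circ\gamma_1|\le r_0$ and $|\zeta'|\le R_0:=r_0/\ell(\omega_1)$. Take $\alpha\le\alpha_0$, put $\omega_2=\alpha\omega_1/3$, and require
\[
P\supset P(\omega_1)\cup P(\omega_2),\qquad h\le\ell(\omega_2),\qquad2\eta\le\ell(\omega_2),\qquad4|b|\eta\le\omega_2 .
\]
Then $|\bar\gamma-\gamma_1|\le2\omega_2$. If $x\in\Ob$ is nearest to $\gamma_1(\tau)$, it follows that $|\bar\gamma(\tau)-x|\le3\omega_2\le\alpha r_0$ and $|\zeta(\tau)-\Theta(x)|\le2r_0$. By \eqref{cone}, we again have $B(\tilde\gamma,\alpha r_0)\subset\Omega$.

In both cases, $\tilde\gamma$ lies in $K'=\{x\in\Omega:\dist(x,\partial\Omega)\ge\alpha r_0\}$ and has speed at most $R=R_0+R_1$. It starts at $y$ if $y\in K$.

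\emph{Step 3: the cost.} None of the constants above changes when $P$ is enlarged. We now fix $P$ so that, in addition, $I(q)\le I_P(q)+\eps$ for $|q|\le R_1$. By convexity,
\[
I(-\tilde\gamma'(\tau))\le I_P(-\bar\gamma'(\tau))+2\eps\le\frac1\eta\int_{\tau-2\eta}^{\tau-\eta}F_1+3\eps .
\]
For $T\le\eta$, this gives $\int_0^T\varrho I(-\tilde\gamma')\le3\eps\int_0^T\varrho$. For $\eta<T\le\tau_t$, Fubini's theorem, \eqref{weight} and \eqref{F1} give
\[
\int_0^T\varrho I(-\tilde\gamma')\le(1+\eps)^2\Big(\kappa\int_0^T\varrho+C\Big)+3\eps\int_0^T\varrho .
\]
Since $\rho\to\infty$, the inequality $\int_s^t\rho^{-1}>\eta$ forces $t-s\ge C/\eps$ when $t$ is large. Thus $C\le\eps\int_0^T\varrho$, and the lemma follows.
\end{proof}

\subsection{Threshold dynamics}

The function $\Lambda$ of \eqref{Lambda} satisfies $\lambda_0\le\Lambda\le\lambda_\infty$. Put
\[
\lambda^*=\limsup_{t\to\infty}\ \sup_{y\in\Omega}\Lambda(t,y).
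\]

\begin{theorem}\label{main}
Assume $k=0$, {\rm(C)} and {\rm(D)}, and let $u$ be a nontrivial solution of \eqref{model}. Consider sequences $(t_l,y_l)$ with $t_l\to\infty$ and $y_l$ in a compact subset of $\Omega$.
\begin{itemize}
\item[(1)] If $\liminf\Lambda(t_l,y_l)>0$, then $u(t_l,y_l)\to w_e$.
\item[(2)] If $\limsup\Lambda(t_l,y_l)<0$, then $u(t_l,y_l)\to0$.
\item[(3)] If $\lambda^*<0$, then extinction occurs. If $\lambda^*>0$, then $u(t_l,y_l)\to w_e\gg0$ along some such sequence.
\item[(4)] If $\Omega$ is convex and $\dot\rho\ge0$, then
\[
\Lambda(t,y)=\sup_{\gamma(t)=y}\ \frac1t\int_0^tG(\rho\dot\gamma).
\]
\end{itemize}
\end{theorem}

\begin{proof}
For (1)--(3) we may assume $\lambda_\infty>0$, by Theorem \ref{general}(1). In the proofs of (1) and (2), the compact set $K$ is chosen to contain all $y_l$. In the proof of (3) it is arbitrary.

Suppose that $\Lambda(t_l,y_l)>2\mu>0$, where $y_l\in\Omega$. Then there are paths $\gamma_l$ in $\Ob$, ending at $y_l$, with $\int_s^{t_l}I(\rho\dot\gamma_l)\le(\lambda_\infty-2\mu)(t_l-s)$ for all $s$. For small $\eps$, Lemma \ref{reg} turns them into paths $\tilde\gamma_l$ that satisfy the hypotheses of Proposition \ref{lower}. Hence $u(t_l,\tilde\gamma_l(t_l))\to w_e$. This proves (1) and the second assertion of (3).

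Suppose next that $|u(t_l,y_l)|\ge\delta>0$, where $y_l\in\Ob$. Given $\eps$, take $P$ and $h$ from Lemma \ref{reg}. Apply Lemma \ref{upper}, and then Lemma \ref{reg}. For large $l$, we obtain paths $\tilde\gamma_l$ in $\Omega$ with
\[
\int_s^{t_l}G(\rho\dot{\tilde\gamma}_l)\ge-O(\eps)(t_l-s)\quad\text{for all }s .
\]
Thus $\Lambda(t_l,\tilde\gamma_l(t_l))\ge-O(\eps)$. Since $\eps$ is arbitrary, $\lambda^*\ge0$. If all $y_l$ lie in $K$, then also $\liminf\Lambda(t_l,y_l)\ge0$. Applied to subsequences, this proves (2) and the first assertion of (3).

In (4), the inequality $\le$ follows by taking $s=0$. For the converse, take a path $\gamma$ and use the variable $\tau$ of Lemma \ref{reg}, so that $\varrho'\le0$. Let $\Psi$ be the least concave majorant of $\Phi(\tau)=\int_0^\tau G(-\gamma')$ on $[0,\tau_t]$. It is affine on each component of $\{\Psi>\Phi\}$. On each component, replace $\gamma$ by its chord. The new path $\tilde\gamma$ lies in $\Ob$, and $G(-\tilde\gamma')\ge\Psi'$ a.e.\ by Jensen's inequality. Moreover,
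\[
\int_0^{\tau_t}\varrho(\Psi'-\Phi')=-\int_0^{\tau_t}\varrho'(\Psi-\Phi)\ge0 .
\]
Since $\Psi'$ is nonincreasing, its $\varrho$-weighted mean over any $[0,T]$ is at least that over $[0,\tau_t]$. Hence every mean in \eqref{Lambda} for $\tilde\gamma$ is at least $\frac1t\int_0^tG(\rho\dot\gamma)$.
\end{proof}

\section{Asymptotically linear growth}

We keep the assumptions of Section 4, and suppose that $\rho(t)/t\to c\in(0,\infty)$. Define
\[
\Lambda_c(y)=\sup_\gamma\ \inf_{T>0}\ \frac{c}{1-e^{-cT}}\int_0^Te^{-c\tau}G(-\gamma'(\tau))\dd\tau,\qquad\lambda_c=\sup_\Omega\Lambda_c ,
\]
where $\gamma:[0,\infty)\to\Ob$ is locally Lipschitz and $\gamma(0)=y$.

\begin{theorem}\label{linear}
The function $\Lambda_c$ is continuous in $\Omega$, and the following statements hold.
\begin{itemize}
\item[(1)] If $\lambda_c<0$, then extinction occurs.
\item[(2)] Every nontrivial solution tends to $w_e$ locally uniformly in $\{y\in\Omega:\Lambda_c(y)>0\}$, and to $0$ locally uniformly in $\{y\in\Omega:\Lambda_c(y)<0\}$.
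\end{itemize}
\end{theorem}

\begin{proof}
Let $\bar\Lambda$ be the function \eqref{Lambda} for $\bar\rho(t)=1+ct$. For this growth law, $\varrho(\tau)=\bar\rho(t)e^{-c\tau}$ and $e^{c\tau_t}=\bar\rho(t)$. So $\bar\Lambda(t,\cdot)$ is given by the formula for $\Lambda_c$, with $T$ restricted to $(0,\tau_t]$. Extending paths by constants, we get
\[
\Lambda_c\le\bar\Lambda(t,\cdot)\le\Lambda_c+(\lambda_\infty-\lambda_0)/\bar\rho(t).
\]

Apply Lemma \ref{reg} to a path that is optimal for $\Lambda(t,y)$ up to $\eps$. The resulting path has $|\rho\dot{\tilde\gamma}|\le R$, and $\bar\rho/\rho\to1$. Hence $|G(\bar\rho\dot{\tilde\gamma})-G(\rho\dot{\tilde\gamma})|$ is uniformly bounded, and is at most $\eps$ after a fixed time. It follows that $\bar\Lambda(t,\tilde\gamma(t))\ge\Lambda(t,y)-O(\eps)$ for large $t$, uniformly in $y$, with $\tilde\gamma(t)=y$ for $y\in K$. The same holds with $\rho$ and $\bar\rho$ exchanged. Therefore $\Lambda(t,\cdot)\to\Lambda_c$ locally uniformly, and $\lambda^*=\lambda_c$.

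The path $\tilde\gamma$ may be translated by any vector shorter than $\dist(K',\partial\Omega)$. Thus $\Lambda_c(y')\ge\Lambda_c(y)-O(\eps)$ for nearby $y,y'\in K$, which proves continuity. Now (1) and (2) follow from Theorem \ref{main}.
\end{proof}

On an interval, the sign of $\Lambda_c$ can be computed. Let $\Omega=(0,\ell)$ and $\lambda_0<0<\lambda_\infty$. After a reflection we may assume that $p_*=-\xi_*<0$, so that the drift points to the right. The function
\[
\mathcal H(\xi)=H(-\min\{\xi,\xi_*\}),\qquad\xi\ge0,
\]
is continuous and convex, and is smooth on $(0,\xi_*)$. It decreases from $\lambda_\infty$ to $\lambda_0$ and has a unique zero $\xi_0$. Put
\[
c^*=\int_{\xi_0}^\infty\frac{-\mathcal H(\xi)}{\xi^2}\dd\xi=\int_{\xi_0}^{\xi_*}\frac{-\mathcal H'(\xi)}{\xi}\dd\xi\in(0,\infty).
\]

\begin{theorem}\label{interval}
In this setting, the following statements hold.
\begin{itemize}
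\item[(1)] If $c\ell<c^*$, then extinction occurs.
\item[(2)] If $c\ell\ge c^*$, then every nontrivial solution tends to $0$ locally uniformly in $(0,c^*/c)$, and to $w_e$ locally uniformly in $(c^*/c,\ell)$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\xi(\tau)=\min\{\xi_0e^{c\tau},\xi_*\}$. By \eqref{HG}, every path satisfies $G(-\gamma')\le\mathcal H(\xi_0e^{c\tau})-\xi(\tau)\gamma'$. Since $e^{-c\tau}\xi(\tau)$ is nonincreasing and $\gamma\ge0$, integration by parts gives $-\int_0^Te^{-c\tau}\xi\gamma'\le\xi_0y$. Letting $T\to\infty$, we obtain
\[
\Lambda_c(y)\le c\int_0^\infty e^{-c\tau}\mathcal H(\xi_0e^{c\tau})\dd\tau+c\xi_0y=\xi_0(cy-c^*).
\]

Now let $cy>c^*$. For $a\in(0,\xi_0)$, take the path with $\gamma(0)=y$ and $\gamma'(\tau)=\mathcal H'(ae^{c\tau})$. It moves to the left by $c^{-1}\int_a^{\xi_*}|\mathcal H'(\xi)|\xi^{-1}\dd\xi$ in total, so it stays in $\Omega$ if $a$ is close to $\xi_0$. By convexity, $G(-\mathcal H'(\xi))=\mathcal H(\xi)-\xi\mathcal H'(\xi)$ for $0<\xi\ne\xi_*$. Hence
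\[
c\int_0^Te^{-c\tau}G(-\gamma')\dd\tau=\mathcal H(a)-e^{-cT}\mathcal H(ae^{cT})\ge(1-e^{-cT})\mathcal H(a).
\]
Thus $\Lambda_c(y)\ge\mathcal H(a)>0$. Both statements now follow from Theorem \ref{linear}.
\end{proof}

\section{The critical case}

Let $k=0$ and $\dot\rho\ge0$. The bound $G(q)\le\lambda_0-p_*\cdot q$ and an integration by parts give $\lambda_0\le\Lambda(t,y)\le\lambda_0+C\rho(t)/t$. So if $\lambda_0=0$, then $\Lambda\to0$ for every sublinear growth law. We show that the outcome is then decided at the scale $t^{1/3}$. The same scale is known for branching processes with absorption at the critical drift \cite{Ke,Ja}. Condition (D) is not needed here.

\begin{theorem}\label{critical}
Assume that $k=0$, $\dot\rho\ge0$, $\lambda_0=0<\lambda_\infty$, $f\in C^2$, and $\hat J$ is finite near $p_*$. Let $Q(t)=\rho(t)^{-1}\int_0^t\rho^{-2}$.
\begin{itemize}
\item[(1)] If $Q(t)\to\infty$, then extinction occurs.
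\item[(2)] If $Q(t)\to0$, then persistence occurs.
\end{itemize}
In particular, extinction occurs if $\rho(t)/t^{1/3}\to0$, and persistence occurs if $\rho(t)/t^{1/3}\to\infty$.
\end{theorem}

\begin{proof}
We have $p_*\ne0$ and $\nabla\hat J(p_*)=0$. So the probability density $J_*(x)=\theta^{-1}J(x)e^{p_*\cdot x}$ has zero mean and a finite second moment $m_2$. Put $\z_*=\z(p_*)$ and
\[
\mathcal L_t\phi(y)=\rho^2\int_{\R^n}J_*(x)\big(\phi(y-x/\rho)-\phi(y)\big)\dd x .
\]
Let $\phi\ge0$ and $U=e^{-\rho p_*\cdot y}\phi(y)\z_*$. From \eqref{conv} and $\lambda_0=0$ we get
\begin{equation}\label{tilt}
D(\Jt U-U)+AU\le\theta\rho^{-2}e^{-\rho p_*\cdot y}(\mathcal L_t\phi)D\z_* ,
\end{equation}
with equality if $\phi$ vanishes outside $\Omega$.

(1) Take $\phi=2+\cos(\mu y_1)$, where $\mu>0$ and $\mu|y_1|\le1$ on $\Ob$. By Taylor's formula, $\mathcal L_t\phi\to-\frac12\mu^2\cos(\mu y_1)\int x_1^2J_*$ uniformly. Hence $\theta d_i\mathcal L_t\phi\le-c_0\phi$ on $\Ob$ for all $i$ and large $t$, with $c_0>0$. Let $C_1=\max_{\Ob}|p_*\cdot y|$. Since $\dot\rho\ge0$, \eqref{tilt} shows that
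\[
C\phi(y)\z_*\exp\Big(\rho(t)(C_1-p_*\cdot y)-c_0\int_0^t\rho^{-2}\Big)
\]
is a supersolution of the linearized system for large $t$. Therefore $|u|\le C'e^{\rho(t)(2C_1-c_0Q(t))}\to0$.

(2) Let $B(y_0,r)\subset\Omega$, $g(y)=r^2-|y-y_0|^2$ and $\phi=(g^+)^2$. We have $g(y-x/\rho)=g(y)+Z$, where $Z=2(y-y_0)\cdot x/\rho-|x|^2/\rho^2$. Where $g>0$, the elementary inequality $((g+Z)^+)^2\ge g^2+2gZ+(Z^+)^2$ gives
\[
\mathcal L_t\phi\ge-2m_2g+\int J_*(x)(\rho Z^+)^2\dd x .
\]
The last integral converges uniformly on the ball to $4\int J_*(x)(((y-y_0)\cdot x)^+)^2\dd x$. Because $J(0)>0$, this limit is bounded below by a positive constant near the boundary of the ball. Hence there is $g_0>0$ such that, for large $t$, $\mathcal L_t\phi\ge0$ where $g\le g_0$. It follows that $\mathcal L_t\phi\ge-C_r\phi$ everywhere, with $C_r=2m_2/g_0$.

For $0<\delta\le1$, consider
\[
\underline u=\delta\rho^{-n}\phi(y)\z_*\exp\Big(-\rho\big(p_*\cdot(y-y_0)+2r|p_*|\big)-(\bar dC_r+1)\int_0^t\rho^{-2}\Big).
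\]
Since $|\underline u|=O(e^{-r|p_*|\rho})$ and $f\in C^2$, we have $f(\underline u)\ge A\underline u-\rho^{-2}\underline u$ for large $t$. By \eqref{tilt} and $\dot\rho\ge0$, the function $\underline u$ is a subsolution of \eqref{model} for $t\ge t_r$. For small $\delta$, it lies below $u$ at time $t_r$. Both $t_r$ and $\delta$ can be chosen independently of $y_0$. Evaluating at $y_0$ and using $Q\to0$, we find that $\ln u_i(t,y_0)\ge-(2r|p_*|+o(1))\rho(t)$. As $r$ can be arbitrarily small,
\begin{equation}\label{seed}
u(t,\cdot)\ge e^{-o(\rho(t))}\one\quad\text{locally uniformly in }\Omega .
\end{equation}

If $\int_0^\infty\rho^{-1}<\infty$, then $t/\rho(t)\le2\int_{t/2}^t\rho^{-1}\to0$, and Theorem \ref{general}(3) applies. Otherwise, take $\eta$ from Lemma \ref{rec}, and define $s$ by $\int_s^t\rho^{-1}=\eta$. Then $s\to\infty$ as $t\to\infty$, and $t-s\ge\eta\rho(s)$. By \eqref{seed}, Lemma \ref{rec} applies for all large $t$ and gives persistence.
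\end{proof}

\section{Examples}

We finally show that Theorem \ref{main} is false if either (C) or (D) is omitted. Both examples use the logistic equation \eqref{logistic} with $v$ large and $u(0,\cdot)\equiv a$. Thus $\lambda_0<0<\lambda_\infty=a$.

\medskip
\noindent\textbf{Example 1. A heavy tail on a nonconvex domain}

Let $n=2$, $\rho=1+t$ and $J(x)=J_1(x_1)/(\pi(1+x_2^2))$, where $J_1$ satisfies (J) and has compact support and positive mean. Then $\hat J(p)=\infty$ unless $p_2=0$. Hence $G(q)$ is the one-dimensional function for $J_1$, evaluated at $q_1$. With $c^*$ and $\xi_*$ those of $J_1$, let
\[
\Omega'=(-c^*-1,2)\times(0,1),\qquad\Omega=\Omega'\cup\big((1,2)\times(0,3)\big)\cup\big((0,2)\times(2,3)\big).
\]
For the rectangle $\Omega'$, the function $\Lambda_1$ equals that of the interval $(-c^*-1,2)$, and so is positive for $y_1>-1$. The solution on $\Omega$ dominates the solution on $\Omega'$. By Theorem \ref{linear}, $u\to a$ uniformly on $[-\frac12,1]\times[\frac14,\frac34]$.

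The algebraic tail now gives $\Jt u\ge c_0/t$ on $\Sigma=(0,\frac12)\times(2,3)$ for large $t$, and hence $u\ge c_1/t$ there, with $c_0,c_1>0$. Lemma \ref{rec}, with $s=(1-\mu)t$ and $\mu$ small, shows that $u\to a$ locally uniformly in $\Sigma$.

On the other hand, consider a path in $\Ob$ that starts at $y\in\Sigma$ in the backward time $\tau$, and let $x(\tau)$ be its first coordinate. Let $T$ be the smaller of $1$ and the first time at which $x=1$. Then $x\ge0$ on $[0,T]$. Since $G(q)\le\lambda_0+\xi_*q_1$,
\begin{align*}
\int_0^Te^{-\tau}G(-\gamma')\dd\tau&\le\lambda_0(1-e^{-T})+\xi_*\big(y_1-e^{-T}x(T)\big)\\
&\le\xi_*y_1-\min\{|\lambda_0|(1-e^{-1}),\ \xi_*e^{-1}\}.
\end{align*}
For small $y_1$, this gives $\limsup_{t\to\infty}\Lambda(t,y)<0$, although $u(t,y)\to a$. So Theorem \ref{main}(2) fails without (D).

\medskip
\noindent\textbf{Example 2. Rapid contractions of an interval}

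Let $n=1$, $x_1=2$ and $x_{i+1}=\exp(x_i^2)$. Put
\[
J=J_0+\sum_{i\ge1}e^{-x_i}\psi(\cdot+x_i),
\]
where $\psi$ is a continuous probability density supported in $[-1,1]$. The compactly supported function $J_0\ge0$ is chosen so that $J$ satisfies (J) and has mean $b>0$. Then $\hat J(p)<\infty$ exactly for $p>-1$. It follows that $p_*\in(-1,0)$, $G(b)=a$, and $G(q)\ge\lambda_0-|q|$ for $q\le0$.

Let $\Omega=(0,5b)$, $\mu=\min\{\frac12,\frac a{2b}\}$ and $\rho(t)=\chi(t)\sqrt{1+t}$. Here $\chi$ is a $C^1$ function with values in $[\mu,1]$ which equals $1$ outside the intervals $E_j=[j^2,j^2+3\sqrt j]$, $j\ge4$. On $E_j$ it satisfies $|\dot\chi|\le2/\sqrt j$, and on the middle third of $E_j$ it equals $\mu$. Then (B) holds with $k=0$.

For large $j$, consider the following path on $[j^2,(j+1)^2]$, which starts and ends at $4b$. After $E_j$ it moves with $\rho\dot\gamma=b$, covering the distance $2b+o(1)$. During the middle third of $E_j$ it moves the same distance to the left, and otherwise it rests. The integral of $G(\rho\dot\gamma)$ over the part after $E_j$ is $(2a+o(1))j$. Over any subinterval of $E_j$ it is at least $-(2b\mu+o(1))j\ge-(a+o(1))j$. Joining these paths, and resting on a fixed initial interval, we obtain
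\[
\Lambda(j^2,4b)\ge a/4\quad\text{for all large }j .
\]

Now let $t_i=\lfloor x_{i+1}/(6b)\rfloor^2$ with $i$ large. Up to time $t_i$, the habitat is shorter than $x_{i+1}-1$, so only $J_0$ and the first $i$ terms of the sum enter the equation. For $\varphi=\exp(-p_*y\sqrt{1+t})$ and $t\le t_i$, we thus have $\Jt\varphi\le\theta\varphi$ outside the $E_j$, and $\Jt\varphi\le e^{(x_i+1)/\mu}\varphi$ on them. The total length of the $E_j$ before $t_i$ is $O(t_i^{3/4})$. Comparing $u$ with a time-dependent multiple of $\varphi$, as in the proof of Theorem \ref{general}(4), we get
\[
\ln\max_{\Ob}u(t_i,\cdot)\le\lambda_0t_i+O(t_i^{1/2})+O(e^{x_i/\mu}t_i^{3/4}).
\]
Since $x_i=O(\sqrt{\ln t_i})$, the right-hand side tends to $-\infty$. Hence $u(t_i,4b)\to0$, although $\Lambda(t_i,4b)\ge a/4$. So Theorem \ref{main}(1) fails without (C).

\end{document}
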